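\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\Rd{{\mathbb R^d}}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\X{\mathbb X}
\def\cE{\mathcal E}
\def\cV{\mathcal V}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\sB{\mathsf B}
\def\sE{\mathsf E}
\def\ii{\mathrm i}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title[A uniform homogenization formula for nonlocal energies]{A uniform homogenization formula for nonlocal energies, from Maz'ya--Shaposhnikova to Bourgain--Brezis--Mironescu}
\author{Claude}
\date{Autonomous unpublished manuscript}

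\begin{document}

\begin{abstract}
We consider quadratic nonlocal energies with an arbitrary radially nonincreasing kernel and a periodic or random coefficient oscillating at scale $\e$. We prove that their minimum values agree with those of a translation-invariant energy up to a relative error $C\e^{d/2}$, in all moments, with $C$ independent of the kernel. The exponent is optimal for every kernel. For $d\ge3$ we compute the effective operator up to a relative error $C\e^{3/2}$: it is a concave function of the unweighted operator plus a second-order differential operator. For Gagliardo seminorms this gives one formula, with one algebraic rate, for all $s\in(0,1)$. It yields the homogenized Maz'ya--Shaposhnikova coefficient as $s\to0$ and a convex combination of Bourgain--Brezis--Mironescu type as $s\to1$. The main tools are a Meyers estimate and moment bounds for correctors, both uniform in the kernel.
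\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two classical formulas describe the squared Gagliardo seminorm
\[
[u]^2_{H^s(\Rd)}=\int_\Rd\int_\Rd\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy
\]
at the ends of the range $0<s<1$. Multiplied by $s$, it tends to $\sigma_{d-1}\|u\|_{L^2}^2$ as $s\to0$, where $\sigma_{d-1}$ is the area of the unit sphere (Maz'ya and Shaposhnikova \cite{MS}). Multiplied by $1-s$, it tends to a multiple of the Dirichlet integral as $s\to1$ (Bourgain, Brezis and Mironescu \cite{BBM}).

The effect of a periodic coefficient $a(x/\e,y/\e)$ on these limits has been understood only recently. For fixed $s$, the coefficient is replaced by its mean $\overline a$. Braides, Picerni and Schiavoni Piazza \cite{BPS} proved that, if $s\to0$ and $\e^{-2s}\to\lambda$, the $\Gamma$-limit is $\frac12\sigma_{d-1}a_\lambda\|u\|^2_{L^2}$, where $a_\lambda$ is given by a new cell problem. Braides, Mannella and Schiavoni Piazza \cite{BMS} proved that, if $s\to1$ and $a$ is continuous, the limit is a convex combination of an averaged and a homogenized Dirichlet integral, with weight $\lim\e^{2(1-s)}$. In \cite{BMPS} the three regimes are joined into a family of homogeneous energies, defined by cases, whose purpose is to approximate minimum problems uniformly in $s$. These results are qualitative and concern periodic media.

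Rates are known when the kernel is kept fixed. For periodic coefficients the basic rate is $\e^{\min\{2s,2-2s\}}$, up to logarithms \cite{PSSZ1}; see \cite{CCKW2,KNW,PSSZ2} for further results. For independent conductances on a lattice, polynomial rates in $L^2$ are proved in \cite{CCKW1}, and logarithmic ones at the critical exponent in \cite{BD,CGW}. Random convolution energies are homogenized, without rates, in \cite{BP,PZ}. The basic rate disappears as $s\to0$ or $s\to1$, which is where the phenomena of \cite{BMS,BPS} occur. We know of no algebraic rate that is uniform in $s$, even for periodic media.

In this paper we prove such a rate. It is uniform over all radially nonincreasing kernels, it holds in random media, and it has the central-limit exponent $d/2$ that Gloria and Otto \cite{GO} obtained for nearest-neighbour equations.

\smallskip
We first describe the media. Let $Q=[0,1)^d$, and let $[x]\in\Z^d$ be the integer part of $x$. Let $\omega_j$ be independent variables, uniformly distributed in $[0,1]$, where $j$ runs over the subsets of $\Z^d$ with one or two elements. The \emph{state} of $x$ is $X_x\coloneqq(x-[x],\omega_{\{[x]\}})\in\Sigma\coloneqq Q\times[0,1]$. A \emph{medium} is a coefficient
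\[
a(x,y)=A\big(X_x,X_y,\omega_{\{[x],[y]\}}\big),\qquad 0<\alpha\le A\le\beta,
\]
with $A$ Borel and symmetric in its first two arguments. This covers the periodic coefficients of \cite{BPS} (after symmetrization), random checkerboards and independent conductances. We set $\tilde a(X,X')\coloneqq\int_0^1A(X,X',r)\,dr$ and $\overline a\coloneqq\iint_{\Sigma^2}\tilde a$.

A \emph{kernel} is a radially nonincreasing function $K\ge0$ with $0<\int\min\{1,|h|^2\}K\,dh<\infty$. Its symbol is $\psi(\xi)\coloneqq\int(1-\cos\xi\cdot h)K\,dh$. We study the energies and the minimum values
\begin{gather*}
F_\e(u)\coloneqq\frac12\int_\Rd\int_\Rd a\Big(\frac x\e,\frac y\e\Big)|u(x)-u(y)|^2K(x-y)\,dx\,dy,\\
F^*_\e(f)\coloneqq-\inf_{u\in L^2(\Rd)}\Big\{F_\e(u)-2\int_\Rd fu\,dx\Big\}.
\end{gather*}
For a translation-invariant energy with symbol $m$, the corresponding value is
\[
H_m^*(f)\coloneqq(2\pi)^{-d}\int_\Rd\frac{|\hat f|^2}{m}\,d\xi,\qquad\text{and we set}\quad\|f\|_-^2\coloneqq H^*_\psi(f).
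\]
A \emph{datum} is a real $f\in L^2(\Rd)$ with $0<\|f\|_-<\infty$ and $\hat f=0$ outside the unit ball $B_1$. This fixes the macroscopic scale; see Remark \ref{rem:data} for other $f$.

The cell formulas involve square-integrable random fields $w(x)$ that are stationary under $\Z^d$; in the periodic case one may use periodic functions. We write $\la w\ra\coloneqq\E\int_Qw\,dx$, $a_h(x)\coloneqq a(x,x+h)$ and $D_hw\coloneqq w(\cdot+h)-w$. We define $\theta_w\in L^2(\Sigma)$ by $\theta_w(X_x)=\E[w(x)\,|\,\omega_{\{[x]\}}]$, and
\[
\cE_\xi(w)\coloneqq\frac12\int_\Rd\big\la a_h|e^{\ii\xi\cdot h}w(\cdot+h)-w|^2\big\ra K\,dh,\qquad
T(w)\coloneqq\iint_{\Sigma^2}\tilde a(X,X')\,\theta_w(X')\,\overline{\theta_w(X)}.
\]
The effective quantities are
\begin{align}
m_K(\xi)&\coloneqq\inf\big\{\cE_\xi(w):w\text{ complex},\ \la w\ra=1\big\},\label{def:m}\\
M_K(\mu)&\coloneqq\inf\big\{\cE_0(w)+\mu T(w):w\text{ real},\ \la w\ra=1\big\},\label{def:M}\\
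\sB_K\xi\cdot\xi&\coloneqq\inf_{w\text{ real}}\ \frac12\int_\Rd\big\la a_h|\xi\cdot h+D_hw|^2-\overline a\,|\xi\cdot h|^2\big\ra K\,dh.\label{def:B}
\end{align}
The last integral is computed range by range, as explained in Section \ref{sec:coeff}. Finally, $K_\e(h)\coloneqq\e^dK(\e h)$ is the kernel seen at the scale of the medium.

\begin{theo}[Homogenization uniform in the kernel]\label{thm:main}
Let $d\ge1$ and $2\le p<\infty$. There are $C=C(d,\alpha,\beta,p)$ and $\e_0=\e_0(d,\alpha,\beta)\in(0,1)$ such that the following holds for every kernel $K$, with $m_\e(\xi)\coloneqq m_{K_\e}(\e\xi)$.

{\rm(i)} For every medium, every $\e\in(0,1]$ and every datum $f$,
\[
\bigg\|\frac{F^*_\e(f)}{H^*_{m_\e}(f)}-1\bigg\|_{L^p(\Omega)}\le C\e^{d/2}.
\]

{\rm(ii)} If $d\ge3$, then for every medium and for $0<|\e\xi|\le\e_0$,
\[
\big|m_\e(\xi)-M_{K_\e}(\psi(\xi))-\e^2\,\sB_{K_\e}\xi\cdot\xi\big|\le C|\e\xi|^{3/2}\,m_\e(\xi).
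\]

{\rm(iii)} The exponent in {\rm(i)} is optimal. For a fixed medium with values in $[1,3]$ there is a datum $f$ such that $\Var(F_\e^*(f))^{1/2}\ge c(d)\,\e^{d/2}\|f\|_-^2$ for all $\e\in(0,1]$, with $c(d)>0$.
\end{theo}

Since the constants do not depend on $K$, the kernel may depend on $\e$ in any way. The theorem applies, for instance, to convolution kernels with any ratio between the horizon and $\e$, to kernels of order zero, and to sums of kernels of different orders. In dimension three, (i) and (ii) show that $M$ and $\sB$ determine the minimum values as accurately as any deterministic model can.

Let now $K_s(h)\coloneqq c_{d,s}|h|^{-d-2s}$ be normalized by $\psi(\xi)=|\xi|^{2s}$, so that $c_{d,s}\sim2s/\sigma_{d-1}$ as $s\to0$. We set $\mathsf a_s(\lambda)\coloneqq\lambda M_{K_s}(1/\lambda)$ and $\sB_s\coloneqq\sB_{K_s}$; neither depends on $\e$. We also set $a_\infty\coloneqq2\overline a$ and
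\begin{equation}\label{def:alambda}
a_\lambda\coloneqq\inf\bigg\{\iint_{\Sigma^2}\tilde a\,\Big(2|1+\theta(X)|^2+(\lambda-1)|\theta(X)-\theta(X')|^2\Big):\theta\in L^2(\Sigma),\ \int_\Sigma\theta=0\bigg\}.
\end{equation}
For periodic media and $\lambda\ge1$, this is the coefficient of \cite{BPS}.

\begin{theo}[One formula for all Gagliardo seminorms]\label{thm:gag}
Let $d\ge3$ and $K=K_s$, and define
\begin{equation}\label{eq:formula}
\overline m_{s,\e}(\xi)\coloneqq\mathsf a_s\big(|\e\xi|^{-2s}\big)\,|\xi|^{2s}+\e^{2(1-s)}\,\sB_s\xi\cdot\xi .
\end{equation}
There are $C$ and $\e_0$, with the same dependence as above, such that for all $s\in(0,1)$, all $\e\le\e_0$, every medium and every datum $f$,
\[
\bigg\|\frac{F^*_\e(f)}{H^*_{\overline m_{s,\e}}(f)}-1\bigg\|_{L^p(\Omega)}\le C\e^{3/2}.
\]
Moreover, $|\sB_s|\le C$, and $0\le\overline a-\mathsf a_s(\lambda)\le C/\lambda$ for $\lambda\ge\e_0^{-2s}$. If $s\to0$ and $\lambda_s\to\lambda\in[1,\infty]$, then $\mathsf a_s(\lambda_s)\to\frac12a_\lambda$.

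For periodic media the same holds for $d=1,2$, with $\mathsf a_s$ and $\sB_s$ computed by regarding $a$ as a function on $\R^3\times\R^3$.
\end{theo}

The three regimes of \cite{BMPS} can be read off from \eqref{eq:formula}. If $s\to0$ and $\e^{-2s}\to\lambda$, the symbol tends to the constant $\frac12a_\lambda$. If $s\to1$ and $\e^{2(1-s)}\to\lambda$, it is asymptotic to the quadratic form with matrix $(1-\lambda)\overline a\,\mathrm{Id}+\lambda(\overline a\,\mathrm{Id}+\sB_s)$. This has the form of the convex combination in \cite{BMS}, and needs no continuity of $a$. For every $s$, replacing $a$ by $\overline a$ gives a relative error at most $C(\e^{2s}+\e^{2-2s})$.

The form of the effective symbol comes from the identity
\[
\cE_\xi(w)-\cE_0(w)=\int_\Rd(1-e^{\ii\xi\cdot h})\,\la a_h\,w(\cdot+h)\,\overline w\ra\,K\,dh,
\]
whose right-hand side has two parts.

1) For large $h$ the two points are almost independent, and the bracket averages to $T(w)$. This gives the term $\psi(\xi)T(w)$, hence $M$. It is the counterpart of the interactions at infinity in \cite{BPS}.

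2) The rest is due mainly to short interactions, for which the exponential can be expanded. Its linear term acts on $\operatorname{Im}w$ as in classical homogenization, and leads to $\sB$.

The main point of (ii) is that the coupling between the two parts is $O(\psi(\xi)|\xi|^{3/2})$ for every kernel.

We treat only quadratic energies on the whole space, and our statements concern minimum values rather than $\Gamma$-limits. We do not claim that $3/2$ is optimal for $d\ge4$. For random media and $d\le2$ we prove only (i) and (iii); there $M$ may equal $-\infty$ (Remark \ref{rem:lowdim}).

\smallskip
\noindent\textbf{Plan of the paper and main ideas.}
Section \ref{sec:prelim} contains an averaging lemma, which plays the role of the Riemann--Lebesgue lemmas of \cite{BMS,BPS}, and shows that the cell problems are well posed. Section \ref{sec:fluct} proves (i) and (iii). Several ideas there come from the local theory. The symbol of the averaged solution operator is studied in \cite{Bou,CN,DLP}. Resampling the coefficients, and testing with powers of the corrector, are used in \cite{GO}. The scheme of annealed Meyers estimate, duality and absorption follows \cite{DO,JO}. Those arguments rely on scale invariance and locality, which are not available here. We replace the first by the Stieltjes representation of the inverse symbol and two Hardy inequalities. We replace the second by an $L^p$ estimate for the high frequencies of the corrector. Section \ref{sec:symbol} proves (ii), and Section \ref{sec:gag} proves Theorem \ref{thm:gag}.

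\section{Notation and preliminaries}\label{sec:prelim}
The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $d,\alpha,\beta$ and, where it appears, $p$. We may assume $\alpha\le1\le\beta$. We write $e_\xi(x)\coloneqq e^{\ii\xi\cdot x}$, $\hat f(\xi)\coloneqq\int fe_{-\xi}$ and $Q_z\coloneqq z+Q$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. A quadratic form and its sesquilinear form, antilinear in the second argument, are denoted by the same letter.

The substitution $u\mapsto\e^{d/2}u(\e\,\cdot)$ turns $F_\e$ into the energy with $\e=1$ and kernel $K_\e$, whose symbol is $\psi(\cdot/\e)$. We therefore take $\e=1$ unless otherwise stated, and drop the subscript $K$.

Let $\chi_\rho\coloneqq\mathbf 1_{B_\rho}/|B_\rho|$. By the layer-cake formula, $K=\int_0^\infty\chi_\rho\,d\varpi(\rho)$ for a measure $\varpi$, which describes the distribution of the ranges of interaction. Set $\Psi(t)\coloneqq\int\min\{1,t^2\rho^2\}\,d\varpi$. Since $1-\hat\chi_1(\zeta)\approx\min\{1,|\zeta|^2\}$, we have
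\begin{equation}\label{eq:Psi}
\begin{gathered}
\psi(\zeta)\approx\Psi(|\zeta|)\approx\int\min\{1,|\zeta|^2|h|^2\}K\,dh,\\
\min\{1,t^2\rho^2\}\,\Psi(1/\rho)\le\Psi(t),\qquad\varpi([\rho,\infty))\le\Psi(1/\rho).
\end{gathered}
\end{equation}

\subsection{Stationary fields and resampling}
For a stationary field we set $\|w\|\coloneqq\la|w|^2\ra^{1/2}$. Translations by $h\in\Rd$ form a unitary group for this norm. By ergodicity, its spectral projection on the frequency $0$ is $w\mapsto\la w\ra$. If $\varsigma_w$ is the spectral measure of $w$, then $\cE_\xi(w)\approx\int\psi(\xi+\zeta)\,d\varsigma_w(\zeta)$. We let
\[
\cV\coloneqq\{\eta:\|\eta\|<\infty,\ \la\eta\ra=0,\ \cE_0(\eta)<\infty\},\qquad\|\eta\|_\cE\coloneqq\cE_0(\eta)^{1/2}.
\]
The dual norm of $\|\cdot\|_\cE$ on $\cV$ is $\|\cdot\|_*$, and a field $Y$ acts on $\cV$ by $\la Y\overline\eta\ra$.

For $t\le1$, let $P_t$ be the spectral projection on $\{0<|\zeta|\le t\}$. It annihilates deterministic periodic functions. Fix an even smooth probability density $g_1$ supported in $B_1$, and let $g_t\coloneqq t^dg_1(t\,\cdot)$. Then $\hat g_t\ge\cos1$ on $B_t$. Together with a dyadic decomposition of $\eta$, this gives, for $t,t_0\le1$,
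\begin{equation}\label{eq:dual}
\|P_tY\|^2\lesssim\sup_x\Var\big(g_t*Y(x)\big),\qquad
\|Y\|_*\lesssim\frac{\|Y\|}{\Psi(t_0)^{1/2}}+\sum_{t=2^{-n}t_0,\ n\ge0}\frac{\|P_tY\|}{\Psi(t)^{1/2}}.
\end{equation}

A superscript $j$ means that $\omega_j$ has been replaced by an independent copy. We use the Efron--Stein inequality for moments \cite[Theorem 2]{BBLM}, which extends to countably many variables by martingale convergence:
\begin{equation}\label{eq:ES}
\|\Phi-\E\Phi\|_p\lesssim\Big\|\Big(\sum\nolimits_j|\Phi^j-\Phi|^2\Big)^{1/2}\Big\|_p,\qquad 2\le p<\infty .
\end{equation}
Let $S_z$ be the set of $(x,h)\in\Rd\times\Rd$ with $x\in Q_z$ or $x+h\in Q_z$, and let $S_j\coloneqq\bigcap_{z\in j}S_z$. Outside $S_j$, none of $a_h(x)$, $X_x$, $X_{x+h}$ depends on $\omega_j$. For fixed $z$, the sets $S_{\{z,z'\}}$ with $z'\ne z$ are disjoint subsets of $S_z$.

Let $t\le1$ and let $B$ be a ball of radius $2/t$. If $Z(x,h)\ge0$ is stationary in $x$ and vanishes for $|h|>1/t$, then
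\begin{equation}\label{eq:direct}
\sum_j\E\Big(t^d\iint_{S_j}\mathbf 1_B(x)\,Z\,dx\,dh\Big)^2\lesssim t^d\Big(\int\|Z(\cdot,h)\|\,dh\Big)^2.
\end{equation}
Indeed, the sum is at most twice the sum over singletons. At most $Ct^{-d}$ singletons contribute, and each term is bounded by Minkowski's inequality.

\subsection{Averaging interactions of a given range}
In the rest of this section $d\ge3$ and $\Psi(1)=1$; the latter is obtained by multiplying $K$ by a constant. We fix $0<|\xi|\le1$ and set $\mu\coloneqq\psi(\xi)$, so that $|\xi|^2\lesssim\mu\lesssim1$. We also set
\[
\rho_+\coloneqq\max\{\rho,1\},\qquad\gamma(\rho)\coloneqq\rho_+^{-d/2}\,\Psi(1/\rho_+)^{-1/2}.
\]
By \eqref{eq:Psi} and since $d\ge3$, we have $\|\chi_\rho\|_-\lesssim\gamma(\rho)$ for $\rho\ge1$.

We call $k$ a \emph{$\rho$-atom} if $|k|\le\chi_\rho$ and, in case $\rho\ge1$, also $\sum_{z\in\Z^d\setminus\{0\}}|\hat k(2\pi z)|^2\le\rho^{-d-1}$. With $r\coloneqq|\xi|\rho$, the function $q(\xi\cdot h)\chi_\rho(h)$ is $Cc$ times a $\rho$-atom in the following cases:
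\begin{equation}\label{eq:atoms}
\begin{array}{c|c|c|c|c|c}
q(\tau)&\tau^n\ (n\le2)&1-e^{\ii\tau}&1-\cos\tau&\sin\tau-\tau&1-\cos\tau-\tau^2/2\\ \hline
c&r^n&r&\min\{1,r^2\}&r\min\{1,r^2\}&r^2\min\{1,r^2\}
\end{array}
\end{equation}
By Taylor's formula it suffices to consider $(\xi\cdot h)^ne^{\ii\vartheta\xi\cdot h}\chi_\rho$ with $0\le n\le4$ and $|\vartheta|\le1$. Its Fourier transform at $2\pi z$ is $O(r^n(\rho|z|)^{-(d+1)/2})$, because $\hat\chi_1$ and its derivatives decay like $|\zeta|^{-(d+1)/2}$.

For $\rho\ge1$, \eqref{eq:Psi} gives $\int_{[\rho,2\rho]}\gamma\,d\varpi\lesssim\rho^{-d/2}\Psi(1/\rho)^{1/2}$ and $\min\{1,r\}\Psi(1/\rho)^{1/2}\lesssim\mu^{1/2}$. We also have $\int_{\rho\le1}\rho^2d\varpi\le1$. Summing over dyadic $\rho$ we obtain, for $t\le1$,
\begin{gather}
\int_{\rho>1/t}\rho\,\gamma\,d\varpi\lesssim t^{d/2-1}\Psi(t)^{1/2},\qquad
\int_{\rho>1}r\min\{1,r^2\}\,\gamma\,d\varpi\lesssim\mu^{1/2}|\xi|^{3/2},\label{eq:sum1}\\
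\delta\coloneqq\int\min\{1,r^2\}\,\gamma\,d\varpi\lesssim\min\big\{|\xi|^{3/2},\mu^{1/2}|\xi|\big\}.\label{eq:sum2}
\end{gather}

We identify $b\in L^2(\Sigma)$ with the \emph{local} field $b(X_x)$. For a stationary $w$ we define
\[
Tw(x)\coloneqq\int_\Sigma\tilde a(X_x,X')\theta_w(X')\,dX',\qquad Y_kw\coloneqq\int k(h)\big(a_h\,w(\cdot+h)-Tw\big)\,dh .
\]
The field $Tw$ is local, and $T(w,\eta)=\la Tw\,\overline\eta\ra$.

\begin{lemma}[Averaging local fields]\label{lem:avg}
Let $b\in L^2(\Sigma)$, $\eta\in\cV$ and $t\le1$, and let $k$ be a $\rho$-atom.

{\rm(a)} We have $\|P_tb\|\lesssim t^{d/2}\|b\|$, $\|b\|_*\lesssim\|b\|$ and $\|\theta_\eta\|\lesssim\|\eta\|_\cE$.

{\rm(b)} If $Y=Y_kb$ or $Y=b\,Y_k1$, then $\|Y\|+\|Y\|_*\lesssim\gamma(\rho)\|b\|$. Moreover, $|\la Y_k1\ra|\lesssim\rho_+^{-2}$.
\end{lemma}

\begin{proof}
(a) By independence, $\Var(g_t*b(x))\lesssim t^d\|b\|^2$. The first two bounds follow from \eqref{eq:dual}, since $\Psi(t)\ge t^2$ and $d\ge3$. The third follows from $\|\theta_\eta\|^2=\la\theta_\eta\overline\eta\ra\le\|\theta_\eta\|_*\|\eta\|_\cE$.

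(b) We first prove that $\|Y\|\lesssim\rho_+^{-d/2}\|b\|$, together with the bound on the mean. Both are trivial for $\rho<1$. Let $\rho\ge1$, fix $x\in Q$, condition on $\omega_{\{0\}}$, and set
\begin{equation}\label{eq:p}
\mathsf p(y)\coloneqq\int_0^1\tilde a\big(X_x,(y-[y],\tau)\big)\,b(y-[y],\tau)\,d\tau .
\end{equation}
This function is periodic and has mean $Tb(x)$. By Parseval's identity on the torus,
\begin{equation}\label{eq:per}
\Big|\int k(y-x)\big(\mathsf p(y)-Tb(x)\big)\,dy\Big|\le\beta\rho^{-(d+1)/2}\|b\|.
\end{equation}
The rest of $Y_kb(x)$ is the sum over $z$ of $\int_{Q_z}k(y-x)(a(x,y)b(X_y)-\mathsf p(y))\,dy$. There are $O(\rho^d)$ terms, each of $L^2(\Omega)$ norm $O(\rho^{-d}\|b\|)$. Those with $z\ne0$ are conditionally independent and centred. This proves both claims for $Y_kb$. For $b=1$ the bounds hold conditionally on $\omega_{\{0\}}$, which gives the claim for $b\,Y_k1$.

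Now let $t\le1/\rho_+$. The part of $Y$ that contains $T$ is local, and is covered by (a). To the other part we apply \eqref{eq:ES} and \eqref{eq:direct} with $Z=|k(h)|(|b(X_x)|+|b(X_{x+h})|)$. We obtain $\|P_tY\|\lesssim t^{d/2}\|b\|$. We conclude by \eqref{eq:dual} with $t_0=1/\rho_+$, using $\Psi(t)\ge(t/t_0)^2\Psi(t_0)$.
\end{proof}

\subsection{The effective coefficients $M$ and $\sB$}\label{sec:coeff}
Set $\cQ(\theta)\coloneqq\frac12\iint_{\Sigma^2}\tilde a\,|\theta(X)-\theta(X')|^2$.

\begin{lemma}\label{lem:jensen}
Let $k=\int k_\rho\,d\varpi$, where $k_\rho\ge0$ is even and is $c(\rho)$ times a $\rho$-atom, with $c\ge0$ and $\int c\,d\varpi<\infty$. Set $\delta_k\coloneqq\int c\gamma\,d\varpi$ and $\cE^k(w)\coloneqq\frac12\int k\,\la a_h|D_hw|^2\ra\,dh$. Then, for real $\theta\in L^2(\Sigma)$ and real $\eta\in\cV$,
\[
\big|\cE^k(\theta)-\|k\|_{L^1}\cQ(\theta)\big|\lesssim\delta_k\|\theta\|^2,\qquad
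\cE^k(\eta)\ge\|k\|_{L^1}\cQ(\theta_\eta)-C\delta_k\|\eta\|_\cE^2 .
\]
The same holds if $a$ is replaced by $a-\alpha$ in $\cE^k$ and $\cQ$.
\end{lemma}

\begin{proof}
By the symmetry of $a$, every real $w$ with $\theta_w=\theta$ satisfies
\begin{align*}
\cE^k(w,\theta)&=\|k\|_{L^1}\la w(\theta\,T1-T\theta)\ra+\la w(\theta\,Y_k1-Y_k\theta)\ra\\
&=\|k\|_{L^1}\cQ(\theta)+\la w(\theta\,Y_k1-Y_k\theta)\ra.
\end{align*}
Taking $w=\theta$ and using Lemma \ref{lem:avg} gives the first claim. For the second, take $w=\eta$ and $\theta=\theta_\eta$, and use $\cE^k(\eta)\ge2\cE^k(\eta,\theta)-\cE^k(\theta)$. The estimates on $Y_k$ need only that the coefficient in $Y_k$ be bounded, so they apply to $a-\alpha\ge0$.
\end{proof}

In \eqref{def:B}, $w$ ranges over the real elements of $\cV$, and $\int(\cdots)K\,dh$ stands for $\int\big(\int(\cdots)\chi_\rho\,dh\big)d\varpi$. For a function $q$ we define
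\[
R_q(w,\eta)\coloneqq\int\big\la\overline\eta\;Y_{q(\xi\cdot h)\chi_\rho}w\big\ra\,d\varpi(\rho).
\]

\begin{prop}\label{prop:coeff}
{\rm(a)} If $|\xi|\le\e_0$, then $\cE_0+\mu T\ge\frac\alpha{2\beta}\cE_0$ on $\cV$, and $0\le\overline a\mu-M(\mu)\lesssim\mu^2$.

{\rm(b)} Formula \eqref{def:B} defines a symmetric matrix with $|\sB|\lesssim1$, and
\begin{gather}
\sB\xi\cdot\xi=R_{\tau^2/2}(1,1)-\|R_\tau(1,\cdot)\|_*^2,\qquad\|R_\tau(1,\cdot)\|_*\lesssim|\xi|,\label{eq:B1}\\
\|R_{\sin\tau-\tau}(1,\cdot)\|_*\lesssim\mu^{1/2}|\xi|^{3/2},\qquad|R_{1-\cos\tau-\tau^2/2}(1,1)|\lesssim\mu|\xi|^2.\label{eq:B2}
\end{gather}
\end{prop}

\begin{proof}
(a) It suffices to consider real $\eta\in\cV$. Since $\theta=\theta_\eta$ has mean zero,
\[
-T(\eta)=-\iint(\tilde a-\alpha)\,\theta(X)\theta(X')\le\frac14\iint(\tilde a-\alpha)|\theta(X)-\theta(X')|^2.
\]
We apply Lemma \ref{lem:jensen} to $a-\alpha$ and $k=\frac12(1-\cos\xi\cdot h)K\le K$, for which $\|k\|_{L^1}=\mu/2$. This gives $-\mu T(\eta)\le(1-\alpha/\beta+C\delta)\cE_0(\eta)$, and coercivity follows from \eqref{eq:sum2}. Moreover,
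\[
M(\mu)=\overline a\mu+\inf_\eta\big\{\cE_0(\eta)+\mu T(\eta)+2\mu T(1,\eta)\big\},
\]
and $\|T1\|_*\lesssim1$ by Lemma \ref{lem:avg}(a).

(b) If $q$ is odd, the symmetry of $a$ gives
\begin{equation}\label{eq:odd}
\la\overline\eta\,Y_{q(\xi\cdot h)\chi_\rho}1\ra=-\frac12\int q(\xi\cdot h)\,\chi_\rho\,\la a_hD_h\overline\eta\ra\,dh.
\end{equation}
By the Cauchy--Schwarz inequality, the ranges $\rho\le1$ therefore contribute $O(|\xi|)$ to $\|R_\tau(1,\cdot)\|_*$ and $O(|\xi|^3)$ to $\|R_{\sin\tau-\tau}(1,\cdot)\|_*$. For $\rho>1$ we use Lemma \ref{lem:avg}(b), \eqref{eq:atoms} and \eqref{eq:sum1}. Next, the bound $|\la Y_k1\ra|\lesssim\rho_+^{-2}$ gives
\[
|R_{\tau^2/2}(1,1)|\lesssim|\xi|^2,\qquad|R_{1-\cos\tau-\tau^2/2}(1,1)|\lesssim|\xi|^2\int\min\{1,r^2\}\,d\varpi\lesssim\mu|\xi|^2.
\]
All the integrals in $\varpi$ converge absolutely. By \eqref{eq:odd}, the expression minimized in \eqref{def:B} is $R_{\tau^2/2}(1,1)-2R_\tau(1,w)+\cE_0(w)$. This gives \eqref{eq:B1}, whose right-hand side is quadratic in $\xi$.
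\end{proof}

\begin{remark}[low dimensions]\label{rem:lowdim}
Let $a(x,y)=1+b_{[x]}+b_{[y]}$, where the $b_z\in\{0,1\}$ are independent fair coins. Then $T=0$ on $\cV$ and $T(1,\eta)=\la b\overline\eta\ra$. If $K=\chi_1$ and $d\le2$, then $\|b\|_*^2\gtrsim\int_{B_1}|\zeta|^{-2}d\zeta=\infty$, so that $M(\mu)=-\infty$ for $\mu>0$.
\end{remark}

\section{Fluctuation estimate}\label{sec:fluct}
In this section $d\ge1$ and $K$ is not normalized. We regularize the energy by adding $\kappa\|u\|^2_{L^2}$, with $\kappa>0$. No constant will depend on $\kappa$.

It is convenient to regard the new term as an interaction with a point at infinity. Let $\nu\coloneqq\frac12K\,dh+\kappa\delta_\infty$ on $\Rd\cup\{\infty\}$. For $h=\infty$ we set $v(x+h)=0$ and $a_h=1$. We write
\[
Dv(x,h)\coloneqq D_hv(x),\qquad\Gamma v\coloneqq\int|D_hv|^2d\nu,\qquad\Gamma_0v\coloneqq\Gamma v-\kappa|v|^2,
\]
and $\mathcal H\coloneqq\{v:Dv\in L^2(dx\,d\nu)\}$. The operator $D^*D$ has symbol $\psi+\kappa$, and $L\coloneqq D^*aD$ is an isomorphism from $\mathcal H$ onto its dual.

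\subsection{A Meyers estimate uniform in the kernel}
Let $\X_q\coloneqq L^2(dx\,d\nu;L^q(\Omega))$.

\begin{lemma}\label{lem:meyers}
There is $q_0=q_0(d,\alpha,\beta)>2$ with the following property. Let $2\le q\le q_0$ and $G\in\X_q$, and let $g$ be a random function with $\|g(x)\|_q\le g_0(x)$, where $g_0\in L^2(\Rd)$. Then
\[
\|DL^{-1}(D^*G+g)\|_{\X_q}\lesssim\|G\|_{\X_q}+\|g_0\|_- .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a reference operator.} The function
\[
\Theta(\lambda)\coloneqq\int\frac{\lambda}{\lambda+|h|^{-2}}\,d\nu(h)
\]
is a complete Bernstein function, and $\Theta(|\zeta|^2)\approx\psi(\zeta)+\kappa$ by \eqref{eq:Psi}. The reciprocal of a nonzero complete Bernstein function is a Stieltjes function \cite[Theorem 7.3]{SSV}. Since $1/\Theta\le1/\kappa$, this means that there is a finite measure $\sigma$ on $(0,\infty]$ such that
\[
\frac1{\Theta(\lambda)}=\int\frac{d\sigma(t)}{1+\lambda/t^2},\qquad\text{so that}\qquad\cS\coloneqq\Theta(-\Delta)^{-1}=\int(1-t^{-2}\Delta)^{-1}d\sigma(t).
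\]

\emph{Step 2: $D\cS D^*$ is bounded on $\X_4$.} The operators $\nabla^n(1-\Delta)^{-1}$, $n\le2$, are bounded on $L^2(\Rd;L^4(\Omega))$, by Mikhlin's theorem for functions with values in a UMD space \cite[Theorem 5.5.10]{HNVW}. On this space, therefore,
\[
\|D_h(1-t^{-2}\Delta)^{-1}D_{h'}^*\|\lesssim\min\{1,t|h|\}\min\{1,t|h'|\}.
\]
It follows that $\|D\cS D^*\|_{\X_4\to\X_4}\lesssim\|\mathcal K\|^2_{L^2(\nu)\to L^2(\sigma)}$, where
\[
\mathcal Kv(t)\coloneqq\int_{|h|\ge1/t}v\,d\nu+t\int_{|h|<1/t}\frac v{|h|}\,|h|^2d\nu.
\]
Evaluating the formulas for $\Theta$ and $1/\Theta$ at $\lambda=t^2$, we find
\[
\sigma([t,\infty])\;\nu(\{|h|\ge1/t\})\le4,\qquad\int_{(0,t]}\tau^2d\sigma(\tau)\int_{|h|<1/t}|h|^2d\nu\le4.
\]
These are Muckenhoupt's conditions \cite{Mu} for the two Hardy operators in $\mathcal K$.

We recall why they suffice. Let $A_t\coloneqq\{|h|\ge1/t\}$. The set of $t$ with $2^{n-1}<\nu(A_t)\le2^n$ has $\sigma$-measure at most $8\cdot2^{-n}$. The union $A^n$ of the corresponding sets $A_t$ has $\nu(A^n)\le2^n$. The Gram matrix of the functions $2^{-n/2}\mathbf 1_{A^n}$, $n\in\Z$, has entries at most $2^{-|n-n'|/2}$, so it is bounded on $\ell^2$. Hence
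\[
\int\Big|\int_{A_t}v\,d\nu\Big|^2d\sigma\le8\sum_n2^{-n}\Big(\int_{A^n}|v|\,d\nu\Big)^2\lesssim\|v\|_{L^2(\nu)}^2 .
\]
The same argument, with the measures $t^2d\sigma$ and $|h|^2d\nu$ and the sets $\{|h|<1/t\}$, bounds the second operator.

\emph{Step 3: interpolation.} Equip $\mathcal H$ with the scalar product $\int(\cS^{-1}v)\overline{v'}$. Then $\cS L$ is self-adjoint, and its spectrum lies in a compact subinterval of $(0,\infty)$ that depends only on $d,\alpha,\beta$. So $1-\tau\cS L$ has norm at most $r_0<1$, for suitable $\tau$ and $r_0$ with the same dependence. We have
\[
DL^{-1}D^*=\tau\sum_{n\ge0}D(1-\tau\cS L)^n\cS D^*=\tau\sum_{n\ge0}(1-\tau D\cS D^*a)^nD\cS D^*.
\]
The $n$-th term has norm at most $Cr_0^n$ on $\X_2$ by the first expression, and at most $C^{n+1}$ on $\X_4$ by the second. By interpolation, the series converges on $\X_q$ for $2\le q\le q_0$, if $q_0$ is close to $2$. This proves the lemma for $g=0$.

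\emph{Step 4: the term $g$.} Let $G'\in\X_2$, $v'\coloneqq L^{-1}D^*G'$ and $n(x)\coloneqq\|v'(x)\|_{q'}$. By Step 3 and duality, $\|Dn\|_{L^2(dx\,d\nu)}\le\|Dv'\|_{\X_{q'}}\lesssim\|G'\|_{\X_{q'}}$. Hence
\[
\Big|\E\iint G'\,DL^{-1}g\,d\nu\,dx\Big|=\Big|\E\int gv'\,dx\Big|\le\int g_0n\,dx\lesssim\|g_0\|_-\|G'\|_{\X_{q'}}.\qedhere
\]
\end{proof}

\subsection{The correctors}
We need a Caccioppoli inequality. Let $\vartheta\ge0$ be Lipschitz with compact support. Let $V$ be bounded, with $\Gamma V\in L^1_{\rm loc}$, and let $LV=D^*G$ weakly near $\operatorname{supp}\vartheta$. Assume that $|G|$ is invariant under $(x,h)\mapsto(x+h,-h)$ for finite $h$. Then
\begin{equation}\label{eq:cacc}
\int\vartheta^2\,\Gamma V\,dx\lesssim\iint\vartheta(x)^2|G|^2d\nu\,dx+\int|V|^2\,\Gamma_0\vartheta\,dx .
\end{equation}
To prove it, test with $\vartheta^2V$. For finite $h$ write $D(\vartheta^2V)=\{\vartheta^2\}DV+2\{V\}\{\vartheta\}D\vartheta$, where braces denote the mean of the values at $x$ and $x+h$, and use Young's inequality.

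The operator $L^{-1}$ is the resolvent of a Dirichlet form. So it preserves positivity, and $\kappa L^{-1}$ is a contraction on $L^1$ and, by duality, on $L^\infty$. Fix $\xi\ne0$. The functions $L^{-1}(e_\xi\mathbf 1_{B_n})$ converge boundedly and almost everywhere to $L^{-1}e_\xi$. By \eqref{eq:cacc}, applied to their differences, their increments converge in $L^2(S_z;dx\,d\nu)$ for every $z$.

The field $e_{-\xi}L^{-1}e_\xi$ is stationary. We test the equation with $\vartheta e_\xi\eta$, where $\eta$ is stationary and $\sum_z\vartheta(\cdot-z)=1$, and take expectations. The result is the Euler--Lagrange equation, up to a positive factor, of
\[
m^\kappa(\xi)\coloneqq\min_{\eta\in\cV}\big\{\cE_\xi(1+\eta)+\kappa\|\eta\|^2\big\}.
\]
More precisely, the minimizer $\phi$, which we call the \emph{corrector}, satisfies
\begin{equation}\label{eq:U}
U\coloneqq e_\xi(1+\phi)=(m^\kappa(\xi)+\kappa)\,L^{-1}e_\xi .
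\end{equation}
By Jensen's inequality and by taking $\eta=0$, we have $\alpha\psi\le m^\kappa\le\beta\psi$. Moreover, $m^\kappa$ decreases to $m$ as $\kappa\to0$. The bounded function $u\coloneqq e_\xi\phi$ satisfies
\begin{equation}\label{eq:u}
Lu=D^*G_\xi,\quad G_\xi\coloneqq\Big(\frac{m^\kappa(\xi)}{\psi(\xi)}-a\Big)\mathbf 1_{h\ne\infty}De_\xi,\qquad\int|G_\xi|^2d\nu+\la\Gamma u\ra\lesssim\psi(\xi).
\end{equation}

Fix $p>2$ so large that $q\coloneqq2p/(p-2)\le q_0$, and set
\[
\mathsf e_z\coloneqq\psi(\xi)+\int_{Q_z}\Gamma u\,dx,\qquad\sE\coloneqq\|\mathsf e_0\|_{p/2}.
\]
By \eqref{eq:cacc}, $\sE$ is finite. Let $a'$ be another realization of the medium, equal to $a$ outside $S_z$. Passing to the limit in the approximation above, we find that $u'-u\in\mathcal H$ and
\[
L(u'-u)=D^*\big((a-a')DU'\big),\qquad L'(u'-u)=D^*\big((a-a')DU\big).
\]
The energy estimate for the second equation gives
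\begin{equation}\label{eq:resample}
\|D(u'-u)\|^2_{L^2(dx\,d\nu)}+\|DU'\|^2_{L^2(S_z)}\lesssim\|DU\|^2_{L^2(S_z)}\lesssim\mathsf e_z .
\end{equation}

\begin{lemma}[Response to resampling]\label{lem:resp}
Let $\Lambda(v)\coloneqq\iint G\,Dv\,d\nu\,dx+\int gv\,dx$, where $G$ and $g$ are random, and $|G|\le G_0$, $|g|\le g_0$ for deterministic square-integrable $G_0$, $g_0$. Then
\[
\Big\|\sum\nolimits_j|\Lambda(u^j-u)|^2\Big\|_{p/2}\lesssim\sE\,\big(\|G_0\|_{L^2(dx\,d\nu)}+\|g_0\|_-\big)^2.
\]
In particular, for deterministic $f\in L^1\cap L^2$,
\begin{equation}\label{eq:clt}
\Big\|\int fu\,dx-\E\int fu\,dx\Big\|_p^2\lesssim\sE\int\frac{|\hat f|^2}{\psi+\kappa}\,d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Let $v\coloneqq L^{-1}(D^*G+g)$. Then $\Lambda(u^j-u)=\iint_{S_j}(a-a^j)\,DU^j\,Dv\,d\nu\,dx$. By \eqref{eq:resample}, $|\Lambda(u^j-u)|^2\lesssim\mathsf e_z\|Dv\|^2_{L^2(S_j)}$ for $z\in j$. Hence
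\[
\sum_j|\Lambda(u^j-u)|^2\lesssim\sum_z\mathsf e_z\int_{Q_z}\Gamma v\,dx.
\]
Let $\Xi\ge0$ be a random variable with $\|\Xi\|_q=1$. The exponents $p/2$ and $q/2$ are conjugate, so H\"older's and Minkowski's inequalities give
\[
\E\Big[\Xi^2\sum_z\mathsf e_z\int_{Q_z}\Gamma v\,dx\Big]\le\sE\sum_z\Big\|\int_{Q_z}\Gamma(\Xi v)\,dx\Big\|_{q/2}\le\sE\,\|D(\Xi v)\|^2_{\X_q}.
\]
We apply Lemma \ref{lem:meyers} to $\Xi G$ and $\Xi g$, and take the supremum over $\Xi$. For \eqref{eq:clt}, take $G=D(D^*D)^{-1}f$ and $g=0$, and use \eqref{eq:ES}.
\end{proof}

\subsection{Moment bounds in the cell}
\begin{prop}\label{prop:moments}
We have $\sE\lesssim\psi(\xi)$. If $d\ge3$ and $|\xi|\le1$, then also $\|\phi\|^2\lesssim\psi(\xi)/\Psi(1)$.
\end{prop}

\begin{proof}
Fix a real even Schwartz function $J$ with $\hat J=1$ on $B_1$ and $\hat J=0$ outside $B_2$. For an integer $\ell\ge1$ set
\[
J_\ell\coloneqq\ell^{-d}J(\cdot/\ell),\qquad u_\ell\coloneqq J_\ell*u,\qquad V\coloneqq u-u_\ell,\qquad\sE_\ell\coloneqq\psi(\xi)+\ell^{-d}\sE .
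\]

\emph{Low frequencies.} We apply \eqref{eq:clt} to $D_hu_\ell(x)$ and integrate in $d\nu(h)$. The factor $\psi+\kappa$ cancels, and we get
\[
\int\|D_hu_\ell(x)-\E D_hu_\ell(x)\|_p^2\,d\nu\lesssim\sE\int|\hat J_\ell|^2d\zeta\lesssim\ell^{-d}\sE.
\]
By Jensen's inequality, $\int|\E D_hu_\ell|^2d\nu\lesssim|J_\ell|*\E\Gamma u$. This is $O(\psi(\xi))$ by \eqref{eq:u}, since $\E\Gamma u$ is periodic. Therefore
\begin{equation}\label{eq:V}
LV=D^*G,\quad G\coloneqq G_\xi-aDu_\ell,\qquad\sup_x\Big\|\int|G(x,h)|^2d\nu\Big\|_{p/2}\lesssim\sE_\ell .
\end{equation}

\emph{High frequencies.} Let $N\coloneqq\la|V|^p\ra^{1/p}<\infty$ and $W\coloneqq|V|^{p/2-1}V$. For complex numbers $b,c$, the four quantities
\begin{gather*}
\re\big[(b-c)\overline{(|b|^{p-2}b-|c|^{p-2}c)}\big],\qquad|b-c|\,\big||b|^{p-2}b-|c|^{p-2}c\big|,\\
|b-c|^2(|b|+|c|)^{p-2},\qquad\big||b|^{p/2-1}b-|c|^{p/2-1}c\big|^2
\end{gather*}
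are comparable, and they dominate $|b-c|^p$. Since $e_{-\xi}V$ is stationary, we can test \eqref{eq:V} with $|V|^{p-2}V$ as in the derivation of \eqref{eq:U}. Young's inequality, the symmetry of $|G|$ and H\"older's inequality give
\[
\la\Gamma W\ra\lesssim\Big\la|V|^{p-2}\int|G|^2d\nu\Big\ra\lesssim\sE_\ell N^{p-2}.
\]
By \eqref{eq:Psi}, $|e^{\ii\zeta\cdot h}-1|^2\lesssim(1+|h|^2/\ell^2)\,\psi(\zeta)/\Psi(1/\ell)$ for all $\zeta$. So the spectral theorem, applied to $e_{-\xi}W$, gives
\[
\la|D_hV|^p\ra\lesssim\la|D_hW|^2\ra\lesssim\frac{1+|h|^2/\ell^2}{\Psi(1/\ell)}\,\sE_\ell N^{p-2}.
\]
Since $J_{2\ell}*V=0$, we have $V=-\int J_{2\ell}(h)D_hV\,dh$. Hence $N^p\lesssim\sE_\ell N^{p-2}/\Psi(1/\ell)$; that is,
\begin{equation}\label{eq:N}
\Psi(1/\ell)\,N^2\lesssim\sE_\ell .
\end{equation}

\emph{Absorption.} Let $0\le\vartheta\le1$ be equal to $1$ on $[0,\ell]^d$, supported in $[-\ell,2\ell]^d$, and such that $|\nabla\vartheta|\lesssim1/\ell$. Then
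\[
\sum_z\sup_{Q_z}\Gamma_0\vartheta\lesssim\ell^d\int\min\{1,|h|^2/\ell^2\}K\,dh\lesssim\ell^d\,\Psi(1/\ell).
\]
By \eqref{eq:cacc}, \eqref{eq:V} and \eqref{eq:N}, we get $\|\int\vartheta^2\,\Gamma V\|_{p/2}\lesssim\ell^d\sE_\ell$. The same bound holds for $u_\ell$, by the first step. Summing over $z\in\{0,\dots,\ell-1\}^d$ and using stationarity,
\[
\ell^{2d/p}\,\sE=\Big\|\Big(\sum_z\mathsf e_z^{p/2}\Big)^{2/p}\Big\|_{p/2}\le\Big\|\sum_z\mathsf e_z\Big\|_{p/2}\le C\ell^d\psi(\xi)+C\sE .
\]
Choosing $\ell$ with $\ell^{2d/p}\ge2C$ proves the first claim.

For the second claim take $\ell=1$. By \eqref{eq:N}, $\la|V|^2\ra\lesssim\psi(\xi)/\Psi(1)$. The frequencies of $\E u$ lie in $\xi+2\pi(\Z^d\setminus\{0\})$, so $\E u_1=0$. Then \eqref{eq:clt} gives $\E|u_1(x)|^2\lesssim\psi(\xi)\int_{B_2}\psi^{-1}\lesssim\psi(\xi)/\Psi(1)$, since $d\ge3$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
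By H\"older's inequality we may assume that $p$ is large. Let $f$ be real, with $\hat f\in C_c^\infty(B_1\setminus\{0\})$. Write $U_\xi$ for the function in \eqref{eq:U}. By Plancherel's identity,
\[
\int fL^{-1}f\,dx=(2\pi)^{-d}\int\frac{\hat f(\xi)}{m^\kappa(\xi)+\kappa}\Big(\int fU_\xi\,dx\Big)d\xi .
\]
The function $\E\phi$ is periodic with mean zero, so $\E\int fU_\xi\,dx=\overline{\hat f(\xi)}$ for $|\xi|\le1$. By \eqref{eq:clt} and Proposition \ref{prop:moments}, the fluctuation of $\int fU_\xi\,dx$ is $O(\psi(\xi)^{1/2}\|f\|_-)$ in $L^p(\Omega)$. As $\kappa\to0$, the left-hand side increases to $F_1^*(f)\le\|f\|_-^2/\alpha$. Using Minkowski's inequality, we get $\E F_1^*(f)=H^*_m(f)$ and
\[
\|F_1^*(f)-H_m^*(f)\|_p\lesssim\|\psi^{-1/2}\hat f\|_{L^1}\|f\|_- .
\]
By density, both statements hold for every datum. We apply them to the kernel $K_\e$ and the function $\e^{d/2}f(\e\,\cdot)$. This shows that, whenever $\hat f=0$ outside $B_{1/\e}$,
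\begin{equation}\label{eq:general}
\E F_\e^*(f)=H^*_{m_\e}(f),\qquad\|F_\e^*(f)-H_{m_\e}^*(f)\|_p\lesssim\e^{d/2}\|\psi^{-1/2}\hat f\|_{L^1}\|f\|_- .
\end{equation}
For a datum, $\|\psi^{-1/2}\hat f\|_{L^1}\lesssim\|f\|_-$ and $H^*_{m_\e}(f)\approx\|f\|_-^2$.
\end{proof}

\begin{remark}[other data]\label{rem:data}
The square roots of $F_\e^*$ and $H^*_{m_\e}$ are norms equivalent to $\|\cdot\|_-$. So the part $f'$ of a general $f$ with frequencies outside $B_{1/\e}$ adds only $C\|f'\|_-\|f\|_-$ to the error in \eqref{eq:general}. In particular, the rate $\e^{d/2}$ holds for Schwartz functions with $\|f\|_-<\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(iii)}]
We take the medium of Remark \ref{rem:lowdim}, and work at scale $\e$ with the kernel $K$. Fix a real $g\ne0$ with $\hat g\in C_c^\infty(B_1\setminus\{0\})$, depending only on $d$. Define $f$ by $\hat f=\psi\hat g$, so that $\|f\|_-^2\approx\Psi(1)$. For $\kappa\le\Psi(1)$ let $v\coloneqq L^{-1}f$ and $\Phi\coloneqq\int fv\,dx\approx\Psi(1)$.

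Let $\Phi_{z,0}$ and $\Phi_{z,1}$ be the values of $\Phi$ when $b_z$ is set to $0$ and to $1$, and similarly for $v$. Using $v_{z,1}$ as a competitor for $\Phi_{z,0}$, and then arguing as in \eqref{eq:resample}, we get
\[
\Phi_{z,0}-\Phi_{z,1}\ge\|Dv_{z,1}\|^2_{L^2(\e S_z)}\gtrsim\int_{\e Q_z}\Gamma_0v\,dx .
\]
By Bessel's inequality for the orthonormal variables $2b_z-1$,
\[
\Var\Phi\gtrsim\sum_z\Big(\E\int_{\e Q_z}\Gamma_0v\,dx\Big)^2.
\]
On the other hand, $\Phi=\iint_{|x|\le|x+h|}Dg\,Dv\,K\,dx\,dh$ by symmetry. On this set, $|Dg|\lesssim(1+|x|)^{-d-1}\min\{1,|h|\}$. The Cauchy--Schwarz inequality then gives $\Psi(1)\lesssim\int(1+|x|)^{-d-1}\Gamma_0v\,dx$. Taking expectations,
\[
\Psi(1)\lesssim\sum_z(1+\e|z|)^{-d-1}\,\E\int_{\e Q_z}\Gamma_0v\,dx\lesssim\e^{-d/2}(\Var\Phi)^{1/2}.
\]
We conclude by letting $\kappa\to0$.
\end{proof}

\section{Expansion of the symbol}\label{sec:symbol}
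In this section $d\ge3$, $\Psi(1)=1$, $0<|\xi|\le\e_0$ and $\mu=\psi(\xi)$. By rescaling, Theorem \ref{thm:main}(ii) reduces to
\begin{equation}\label{eq:goal}
|m(\xi)-M(\mu)-\sB\xi\cdot\xi|\lesssim\mu|\xi|^{3/2}.
\end{equation}
Expanding the square for each range $\rho$, we find
\[
\cE_\xi=\cE_0+\mu T+R,\qquad R\coloneqq R_{1-e^{\ii\tau}}=R'-\ii R'',
\]
where $R'\coloneqq R_{1-\cos\tau}$ is real and symmetric, and $R''\coloneqq R_{\sin\tau}$ is real and antisymmetric. We have to show that $R$ is small on the corrector. We will use, without further mention, that $\sE\lesssim\mu$ and $\|\phi\|^2\lesssim\mu$ by Proposition \ref{prop:moments}.

\subsection{Averaging the corrector}
\begin{lemma}\label{lem:avgphi}
For every $\rho$-atom $k$ we have $\|Y_k\phi\|\lesssim\mu^{1/2}\gamma(\rho)$.
\end{lemma}

\begin{proof}
For $\rho<1$ this follows from $\|Y_k\phi\|\lesssim\|\phi\|$. Let $\rho\ge1$, fix $x\in Q$, and set
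\[
\Lambda(v)\coloneqq\int k(y-x)\,a(x,y)\,e_{-\xi}(y)\,v(y)\,dy,\qquad\Phi\coloneqq\Lambda(u).
\]
Then $Y_k\phi(x)=\Phi-\hat k(0)T\phi(x)$, and $T\phi(x)$ depends only on $\omega_{\{0\}}$.

\emph{Conditional variance.} Write $\Phi^j-\Phi=\Lambda(u^j-u)+(\Lambda^j-\Lambda)(u^j)$. We bound the first term by Lemma \ref{lem:resp} with $g_0=\beta\chi_\rho(\cdot-x)$. For $j\ne\{0\}$, the second term vanishes unless $j=\{z\}$ or $j=\{0,z\}$ for one of $O(\rho^d)$ sites $z$. In that case it is at most $C\rho^{-d}\int_{Q_z}|\phi^j|$. By \eqref{eq:ES}, applied conditionally on $\omega_{\{0\}}$,
\[
\E\big|\Phi-\E[\Phi\,|\,\omega_{\{0\}}]\big|^2\lesssim\mu\|\chi_\rho\|_-^2+\mu\rho^{-d}\lesssim\mu\gamma(\rho)^2 .
\]

\emph{Conditional mean.} Let $\phi'$ be the corrector obtained by resampling all the $\omega_j$ with $0\in j$. By \eqref{eq:resample}, and since $\big|D|u'-u|\big|\le|D(u'-u)|$,
\[
\int\chi_\rho(y-x)|\phi'-\phi|\,dy\lesssim\|\chi_\rho\|_-\,\mathsf e_0^{1/2}.
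\]
So we may replace $\phi$ by $\phi'$ in $\Phi$, at a cost $O(\mu^{1/2}\gamma(\rho))$ in $L^2(\Omega)$. The field $\phi'$ is independent of the original variables $\omega_j$ with $0\in j$. Hence, for $y\notin Q$,
\[
\E[a(x,y)\phi'(y)\,|\,\omega_{\{0\}}]=\mathsf p(y),
\]
where $\mathsf p$ is given by \eqref{eq:p} with $b=\theta_\phi$. The cell $Q$ contributes $O(\rho^{-d}\|\phi\|)$, and \eqref{eq:per} concludes the proof.
\end{proof}

\subsection{The remainder}
\begin{lemma}\label{lem:rem}
We have $\|R(\phi,\cdot)\|_*\lesssim\mu^{1/2}|\xi|$.
\end{lemma}

\begin{proof}
For $t\le1$ we split $R=R^{\le}_t+R^>_t$ according to whether $\rho\le1/t$ or $\rho>1/t$. Set
\[
\mathsf r(t)\coloneqq\mu^{1/2}|\xi|\,t^{d/2-1}\Psi(t)^{1/2}.
\]

\emph{Long-range interactions.} By Lemma \ref{lem:avgphi}, \eqref{eq:atoms} and \eqref{eq:sum1},
\begin{equation}\label{eq:long}
|R_t^>(\phi,\eta)|\lesssim\mathsf r(t)\|\eta\|.
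\end{equation}

\emph{Short-range interactions.} Let $K^t\coloneqq\int_{\rho\le1/t}\chi_\rho\,d\varpi$ and $\mu_t\coloneqq\int(1-\cos\xi\cdot h)K^tdh$. Then
\begin{equation}\label{eq:Kt}
\int|h|^2K^tdh\le\frac{\Psi(t)}{t^2},\qquad\mu_t\le\min\Big\{\mu,\frac{|\xi|^2\Psi(t)}{t^2}\Big\}\le t^{-d/2}\,\mathsf r(t).
\end{equation}
We have $(1-e^{\ii\xi\cdot h})\phi(\cdot+h)=u(\cdot+h)D_he_{-\xi}$. Symmetrizing in the two points, we obtain
\begin{equation}\label{eq:comm}
R^\le_t(\phi,\eta)=\frac12\int\big\la a_h\,D_he_{-\xi}\,(\overline\eta\,D_hu-u\,D_h\overline\eta)\big\ra K^tdh-\mu_t\la T\phi\,\overline\eta\ra .
\end{equation}
For $t=1$, the Cauchy--Schwarz inequality and \eqref{eq:long} give
\begin{equation}\label{eq:high}
|R(\phi,\eta)|\lesssim\mu^{1/2}|\xi|\big(\|\eta\|+\|\eta\|_\cE\big).
\end{equation}

We claim that
\begin{equation}\label{eq:low}
|R(\phi,\eta)|\lesssim\mathsf r(t)\|\eta\|\qquad\text{if }\eta=P_t\eta .
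\end{equation}
By \eqref{eq:long}, \eqref{eq:Kt} and Lemma \ref{lem:avg}(a), only the integral in \eqref{eq:comm} has to be estimated. Write $\eta=g_t*\tilde\eta$, with $\tilde\eta=P_t\tilde\eta$ and $\|\tilde\eta\|\lesssim\|\eta\|$. The integral then equals $\la(\Phi-\E\Phi)\overline{\tilde\eta}\ra$, where $\Phi(x_0)\coloneqq\Lambda(u)$ and
\[
\Lambda(v)\coloneqq\frac12\iint a\,De_{-\xi}\,(g\,Dv-v\,Dg)\,K^t\,dx\,dh,\qquad g\coloneqq g_t(\cdot-x_0).
\]
As before, $\Phi^j-\Phi=\Lambda(u^j-u)+(\Lambda^j-\Lambda)(u^j)$. Let $B$ be the ball with centre $x_0$ and radius $2/t$. For the first term we use Lemma \ref{lem:resp} with
\[
G_0=\beta|\xi||h|\,g(x)\,K^t/K,\qquad g_0=C|\xi|\,t^{d-1}\Psi(t)\,\mathbf 1_B .
\]
By \eqref{eq:Kt} and the bound on $\|\chi_{2/t}\|_-$, both norms in that lemma are $O(|\xi|t^{d/2-1}\Psi(t)^{1/2})$. The second term is at most $Ct^d\iint_{S_j}\mathbf 1_B\,Z^j\,dx\,dh$, where
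\[
Z\coloneqq|\xi||h|\big(|Du|+t|h||u|\big)K^t,\qquad\int\|Z(\cdot,h)\|\,dh\lesssim\mu^{1/2}|\xi|\,\frac{\Psi(t)^{1/2}}t .
\]
Since $Z^j$ has the same law as $Z$, \eqref{eq:direct} applies. By \eqref{eq:ES} we get $\Var\Phi(x_0)\lesssim\mathsf r(t)^2$, which proves \eqref{eq:low}.

Finally, we decompose $\eta\in\cV$ as $\eta_\infty+\sum_t\eta_t$, where $t=2^{-n}$ with $n\ge0$, $\eta_t\coloneqq(P_t-P_{t/2})\eta$ and $\eta_\infty\coloneqq\eta-P_1\eta$. We have $\|\eta_\infty\|+\|\eta_\infty\|_\cE\lesssim\|\eta\|_\cE$ and $\Psi(t)^{1/2}\|\eta_t\|\lesssim\|\eta\|_\cE$. The lemma follows from \eqref{eq:high}, \eqref{eq:low} and $\sum_tt^{d/2-1}\lesssim1$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Let $\mathcal A_\kappa\coloneqq\cE_0+\mu T+\kappa\|\cdot\|^2$. By Proposition \ref{prop:coeff}(a), $\mathcal A_\kappa\gtrsim\cE_0$ on $\cV$. The Euler--Lagrange equation for $\phi$ reads
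\begin{equation}\label{eq:EL}
\mathcal A_\kappa(\phi,\eta)+\mu T(1,\eta)+R(1,\eta)=-R(\phi,\eta)\qquad\text{for all }\eta\in\cV .
\end{equation}
By Lemma \ref{lem:avg}, \eqref{eq:sum2}, \eqref{eq:B1} and \eqref{eq:B2},
\[
\|T(1,\cdot)\|_*\lesssim1,\qquad\|R'(1,\cdot)\|_*\lesssim\delta,\qquad\|R''(1,\cdot)\|_*\lesssim|\xi|.
\]

\emph{The coupling.} Write $\phi=\phi_1+\ii\phi_2$ with $\phi_1,\phi_2$ real. We take real parts in \eqref{eq:EL} with $\eta=\phi_1$ and with $\eta=\ii\phi_2$. By Lemma \ref{lem:rem}, and since $|\xi|\lesssim\mu^{1/2}\lesssim1$,
\[
\|\phi_1\|_\cE\lesssim\mu,\qquad\|\phi_2\|_\cE\lesssim|\xi|.
\]
By Lemma \ref{lem:avgphi}, applied to real atoms, $|R'(\phi_1)|+|R'(\phi_2)|\lesssim\mu\delta$. Moreover,
\[
\re R(\phi,\phi_1)=R'(\phi_1)+R''(\phi_2,\phi_1),\qquad\re R(\phi,\ii\phi_2)=R'(\phi_2)+R''(\phi_2,\phi_1),
\]
and $R(\phi)$ is the sum of these two numbers. We may therefore apply Lemma \ref{lem:rem} to either of them. Since $\min\{\mu,|\xi|\}\le(\mu|\xi|)^{1/2}$, we obtain
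\begin{equation}\label{eq:Rphi}
|R(\phi)|\lesssim\mu\delta+\mu^{1/2}|\xi|\min\{\mu,|\xi|\}\lesssim\mu|\xi|^{3/2}.
\end{equation}

\emph{Removing the coupling.} Let $\mathcal F_\kappa(\eta)\coloneqq\cE_\xi(1+\eta)+\kappa\|\eta\|^2-R(\eta)$. Then $\mathcal F_\kappa(\phi)=m^\kappa(\xi)-R(\phi)$. By \eqref{eq:EL} and Lemma \ref{lem:rem}, for all $\eta\in\cV$,
\[
\mathcal F_\kappa(\phi+\eta)=\mathcal F_\kappa(\phi)-2\re R(\phi,\eta)+\mathcal A_\kappa(\eta)\ge\mathcal F_\kappa(\phi)-C\mu|\xi|^2 .
\]
Using \eqref{eq:Rphi} and letting $\kappa\to0$, we get $|m(\xi)-\inf_\cV\mathcal F_0|\lesssim\mu|\xi|^{3/2}$.

\emph{The decoupled problems.} For real $\eta_1,\eta_2\in\cV$ we have
\[
\mathcal F_0(\eta_1+\ii\eta_2)=\big[\cE_0(\eta_1)+\mu T(1+\eta_1)+2R'(1,\eta_1)\big]+\big[\mathcal A_0(\eta_2)-2R''(1,\eta_2)\big]+R'(1,1).
\]
The first bracket is the problem defining $M(\mu)$, whose linear term has dual norm $O(\mu)$, perturbed by a linear term of dual norm $O(\delta)$. Its infimum is $M(\mu)+O(\mu\delta+\delta^2)$.

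By Lemma \ref{lem:avg}(a), $|\mathcal A_0-\cE_0|\lesssim\mu\cE_0$ on $\cV$. So the infimum of the second bracket is $-(1+O(\mu))\|R''(1,\cdot)\|_*^2$. By \eqref{eq:B2}, this equals
\[
-\|R_\tau(1,\cdot)\|^2_*+O\big(\mu|\xi|^2+\mu^{1/2}|\xi|^{5/2}\big).
\]
Finally, $R'(1,1)=R_{\tau^2/2}(1,1)+O(\mu|\xi|^2)$. All the errors are $O(\mu|\xi|^{3/2})$, by \eqref{eq:sum2} and since $|\xi|\lesssim\mu^{1/2}$. Together with \eqref{eq:B1}, this proves \eqref{eq:goal}.
\end{proof}

\section{The case of Gagliardo seminorms}\label{sec:gag}
\begin{proof}[Proof of Theorem \ref{thm:gag}]
For $K=K_s$ we have $K_\e=\e^{-2s}K_s$. Therefore
\[
M_{K_\e}(|\xi|^{2s})=\e^{-2s}M_{K_s}(|\e\xi|^{2s})=\mathsf a_s(|\e\xi|^{-2s})\,|\xi|^{2s},\qquad\sB_{K_\e}=\e^{-2s}\sB_s .
\]
By Theorem \ref{thm:main}(ii), $\overline m_{s,\e}=(1+O(\e^{3/2}))\,m_\e$ on $B_1$. After decreasing $\e_0$, the error estimate follows from Theorem \ref{thm:main}(i). Since $\Psi(1)\approx1$ uniformly in $s$, the bounds on $\mathsf a_s$ and $\sB_s$ follow from Proposition \ref{prop:coeff}.

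\emph{The limit $s\to0$.} For $w\in L^2(\Sigma)$ we have $T(w)=\iint\tilde a\,|w(X)|^2-\cQ(w)$. So \eqref{def:alambda} reads
\[
\tfrac12a_\lambda=\inf\Big\{T(1+\theta)+\lambda\cQ(\theta):\int_\Sigma\theta=0\Big\}.
\]
This is concave in $\lambda$. It is finite for $\lambda\ge\frac12$, because $T(w)+\frac12\cQ(w)=\frac14\iint\tilde a\,|w(X)+w(X')|^2$. Hence it is continuous on $(\frac12,\infty)$. It tends to $\overline a$ as $\lambda\to\infty$, because $\cQ(\theta)\ge\alpha\|\theta\|^2$.

For $K_s$ we have $d\varpi=(d+2s)|B_1|c_{d,s}\,\rho^{-1-2s}d\rho$. We apply Lemma \ref{lem:jensen} to $k=\int_{\rho>1}\chi_\rho\,d\varpi$, for which $\|k\|_{L^1}\to1$ and $\delta_k=O(s)$. It gives $\cE_0(\eta)\ge(1-o(1))\cQ(\theta_\eta)$, uniformly in $\eta\in\cV$. Thus $\liminf\mathsf a_s(\lambda_s)\ge\frac12a_\lambda$.

Conversely, let $\theta$ be Lipschitz on $\Sigma$, with mean zero. As a local field it satisfies $\|D_h\theta\|^2\le C_\theta|h|$, so the contribution of the ranges $\rho\le1$ to $\cE_0(\theta)$ vanishes as $s\to0$. By Lemma \ref{lem:jensen}, $\cE_0(\theta)\to\cQ(\theta)$. By density, $\limsup\mathsf a_s(\lambda_s)\le\frac12a_\lambda$ if $\lambda<\infty$. If $\lambda=\infty$, we take $\theta=0$.

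\emph{Periodic media in dimension $d\le2$.} Here $F_\e^*(f)$ is deterministic, so it equals $H^*_{m_\e}(f)$ by \eqref{eq:general}. Regard $a$ as a periodic coefficient in $\R^3$. By convexity, test fields in \eqref{def:m}, at the frequency $(\xi,0)$, may be averaged over $\omega$ and over the added variables. The same holds in \eqref{def:alambda} for $\lambda\ge1$. The marginal of the three-dimensional $K_s$ has symbol $|\xi|^{2s}$, so it is the $d$-dimensional $K_s$. Hence $m_\e$ and $a_\lambda$ are unchanged, and the three-dimensional result applies.
\end{proof}

\end{document}
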